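# EXTREMAL TYPES ON TREES

Claude

*Autonomous unpublished manuscript*

The longest edges of the minimal spanning tree and of the nearest neighbor graph are studied for a sample from a density $e^{-U}$ on $\mathbb R^d$, $d\ge2$. One condition of von Mises type, which for smooth $U$ reads $\|\nabla^2U\|=o(|\nabla U|^2)$, implies that the two lengths agree with probability tending to one and are asymptotically Gumbel after a monotone transformation. No convexity or symmetry is needed. For smooth $U$ and a logarithmic rate in this condition, the limit laws under linear normalization are exactly the distributions $e^{-\tau}$ with $\tau$ completely monotone. For subsequential limits the rate is best possible. A necessary and sufficient condition for the Gumbel law is also given. The results are applied to homogeneous exponents, including all nondegenerate normal distributions and exponents with arbitrary convex level sets.

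**1. Introduction.** Let $X_1,X_2,\ldots$ be i.i.d. in $\mathbb R^d$, $d\ge 2$, with distribution $F$ and density $f$. Form the graph $G_r$ on $X_1,\ldots,X_N$ by joining points at distance at most $r$. Fix $k\ge1$. Let $L_N$ be the least $r$ for which all degrees in $G_r$ are at least $k$, and let $M_N\ge L_N$ be the least $r$ for which $G_r$ is $k$-connected. For $k=1$, $L_N$ is the longest edge of the nearest neighbor graph and $M_N$ is the longest edge of the minimal spanning tree.

Penrose (1997, 1998) found Gumbel limits for uniform and standard normal samples. Gupta and Iyer (2010) did so for $L_N$, with $k=1$, for the radial densities $ce^{-\lambda|x|^\alpha}$. Samples in compact regions are treated by Penrose (1999) and Penrose and Yang (2023, 2024). For unbounded support without radial symmetry, the most general result known to us is that of Hsing and Rootzén (2005), cited below as HR. Their Theorems 4 and 5 give Gumbel limits for $d=2$, $k=1$ and $f=e^{-U}$, when $U$ has convex level curves and satisfies six conditions, A1–A6.

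We strengthen those theorems in three ways, for all $d\ge2$ and $k\ge1$.

(a) The Poisson approximation behind them, and the stronger statement $P(L_n=M_n)\to1$, need only a version of A4 with no rate and less smoothness (Theorem 2).

(b) Condition A5 amounts to assuming that the Poisson mean has the Gumbel form. We find all limit laws that arise without it, under a sharp rate condition (Theorem 3), and replace A5 by a necessary and sufficient condition (Theorem 4).

(c) For homogeneous $U$ of any positive degree, one continuous derivative suffices for the Gumbel law. For convex level sets with corners, the limit is governed by the area measures of the level set (Theorem 5). The Gumbel law then always holds in the plane, but it can fail for three independent Laplace coordinates.

Several ideas are borrowed. The use of the Chen–Stein method, and of the innermost vertex of a cluster, follows Penrose (1997, 1998). Our flow generalizes the locally orthogonal coordinates of HR. For compact support, competition between faces and two-component limit laws appear in Penrose and Yang (2023, 2024). The main new step is a lower bound on the mass of the symmetric difference of two balls, which controls all forms of clustering at once.

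Section 2 gives a criterion valid for any density, and Section 3 introduces the flow. The main results are stated in Section 4. Section 5 treats homogeneous exponents, and Section 6 constructs densities with prescribed limits. The remaining proofs are in Sections 7 and 8.

Two matters are left open. For Lipschitz homogeneous exponents that are neither $C^1$ nor have convex level sets, we obtain a formula for the distribution but do not list its limits. We also do not know whether the weights in Theorem 5(b) always converge.

**2. Fundamentals.** Write $S(x;r)$ for the closed ball, $|\cdot|$ for both Euclidean norm and volume, and $\log_2=\log\log$, $\log_3=\log\log\log$. The letters $c,C$ denote positive constants that may change from line to line. Call a sample point *$r$-separate* if its degree in $G_r$ is less than $k$. Put

$$q(m)=e^{-m}\sum_{i<k}\frac{m^i}{i!},\qquad \tau_n(r)=n\int q\big(nF(S(x;r))\big)\,dF(x).$$

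Thus $\tau_n(r)$ is the mean number of $r$-separate points in a Poisson sample of mean size $n$. It is continuous and nonincreasing in $r$, with limits $n$ and $nq(n)$. The function $q$ is decreasing, and

$$\int_0^\infty q(m)\,dm=k,\qquad mq(m)\le k,\qquad q(m+m')\le q(m)q(m').\tag{1}$$

When $n$ and $r$ are understood, write $\mu=nF$, $S_x=S(x;r)$ and $S_x^-=S_x\cap\{f>f(x)\}$.

THEOREM 1. *Let $r=r(n)$ satisfy $\tau_n(r)\to\tau\in(0,\infty)$. Let $Q$ be a nonempty compact connected set, in a neighborhood of which $f$ is bounded away from zero. Suppose that there are measurable sets $A_n$ and numbers $C_n\to\infty$ such that:*

(a) *$nr^d\ge n^{1/2}$ for large $n$, and $\tau_n(4r)\to0$;*

(b) $\int_{(Q\cup A_n)^c}q(\mu(S_x^-))\,\mu(dx)\to0$;

(c) *$F(S_x\triangle S_y)\ge C_nf(x)|x-y|r^{d-1}$ whenever $x\in A_n$ and $|x-y|\le4r$.*

*Then $P(L_n\le r)\to e^{-\tau}$ and $P(M_n>\max(L_n,r))\to0$.*

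PROOF. Let $m_x=\mu(S_x)$ and $\Delta_{xy}=\mu(S_x\triangle S_y)$. Define

$$I_n=\iint q(m_x\wedge m_y)\,q(\Delta_{xy}/4)\,\mu(dx)\mu(dy),$$

where the integral is over $x\in A_n$, $f(y)\le f(x)$, $|x-y|\le4r$. By (1) and (c), the integrand with respect to $dx\,dy$ is at most

$$\frac{4k\,[nf(x)q(m_x)+nf(y)q(m_y)]}{C_n|x-y|r^{d-1}}.$$

Since $d\ge2$, the singularity is integrable, and $I_n\le C\tau_n(r)/C_n\to0$.

For disjoint sets $E,E'$, the probability that each holds fewer than $k$ points is $q(\mu(E))q(\mu(E'))$ in the Poisson sample. It is at most $C$ times this for $n-1$ or $n-2$ independent points. Also, if $m_x\le m_y$, then $m_y\ge\mu(S_y\setminus S_x)\ge\Delta_{xy}/2$. Hence, for either kind of sample:

(i) the mean number of pairs of $r$-separate points of $A_n$ within distance $4r$ is at most $CI_n$;

(ii) the mean number of $r$-separate points outside $A_n$ tends to zero, by (b) and because $m_x\ge cn^{1/2}$ on $Q$.

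Consider the Poisson sample. Partition $\mathbb R^d$ into cubes of diameter $r$, and let $Y_i$ indicate that cube $i$ contains an $r$-separate point of $A_n$. Write $j\sim i$ if the two cubes are within distance $2r$. Then $Y_i$ is independent of $\{Y_j:j\not\sim i\}$. By Theorem 1 of Arratia, Goldstein and Gordon (1989), the total variation distance from $\sum Y_i$ to the Poisson law with the same mean is at most

$$2\sum_i\sum_{j\sim i}\big(EY_i\,EY_j+1_{\{j\ne i\}}EY_iY_j\big)\le CI_n.$$

By (i) and (ii), $\sum Y_i$ differs from the number of $r$-separate points by $o(1)$ in mean. That number is therefore asymptotically Poisson with mean $\tau$.

To pass to a fixed sample size, let $n_\pm=n\pm\lfloor n^{2/3}\rfloor$. Let $W^\pm$ count the $i\le n_\pm$ for which $S(X_i;r)$ contains fewer than $k$ of the $X_j$ with $j\le n_\mp$, $j\neq i$. For every sample size in $[n_-,n_+]$, the number of $r$-separate points lies between $W^-$ and $W^+$. A binomial variable with parameters $n+O(n^{2/3})$ and $p$ is less than $k$ with probability $(1+o(1))q(np)+o(1/n)$, uniformly in $p$; consider separately $np\le\log^2n$ and $np>\log^2n$. Thus $EW^\pm\to\tau$ and $P(W^-\ne W^+)\to0$. The first assertion follows.

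Now take a sample of size $n$. With probability tending to one, each grid cube of diameter $n^{-1/(2d)}/2$ that meets $Q$ holds at least $k$ points. Then, for every set $Z$ of fewer than $k$ vertices, the remaining points of these cubes lie in one component of $G_r-Z$. Call it the main component.

Suppose that some other component of $G_r-Z$ has at least two vertices. Let $x$ maximize $f$ on it. Then $x\notin Q$, and all sample points of $S_x^-$ belong to $Z$. By (b) we may assume that $x\in A_n$. Let $y$ be the farthest neighbor of $x$ in the component. All sample points of

$$E=\big((S_x\cup S_y)\cap\{f>f(x)\}\big)\cup\big(S_x\setminus S(x;|x-y|)\big)$$

belong to $Z$. The rest of $S_x\cup S_y$ has volume at most $C|x-y|r^{d-1}$, and $f\le f(x)$ there. By (c), its $\mu$-measure is at most $\Delta_{xy}/4$ for large $n$. Since $\mu(S_x\cup S_y)=(m_x+m_y+\Delta_{xy})/2$, we get

$$\mu(E)\ge m_x\wedge m_y+\Delta_{xy}/4.$$

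The mean number of such pairs $(x,y)$ is therefore at most $CI_n$. So, with probability tending to one, for every $Z$ all components other than the main one are single vertices.

Finally, let $s=\max(L_n,r)$. By (a), $P(s>4r)\to0$. If $M_n>s$, then some $G_s-Z$ is disconnected, and it has no isolated vertex. It thus has an edge with both ends outside the main component of $G_r-Z$. The ends are $r$-separate points within distance $s$. By (i) and (ii), this has probability tending to zero. □

**3. A flow through the level sets.** From now on $f=e^{-U}$, and we assume the following.

ASSUMPTION B1. The set $\{U<\infty\}$ is open and connected, $U$ is continuous on it, and every set $\{U\le u\}$ is compact. For some $u_0$, $U$ is locally Lipschitz on $\{u_0<U<\infty\}$. On this set there is a locally Lipschitz vector field $v$ such that, for some $\kappa\ge1$,

$$\langle v,\nabla U\rangle=1\quad\text{and}\quad|v|\,|\nabla U|\le\kappa\quad\text{a.e.},\qquad \varepsilon(u):=\operatorname*{ess\,sup}_{u<U<\infty}\|\nabla v\|\to0\quad\text{as }u\to\infty.$$

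We speak of the *smooth case* when $\nabla U$ is locally Lipschitz on that set and $v=\nabla U/|\nabla U|^2$. Then $\kappa=1$ and $\|\nabla v\|=\|\nabla^2U\|/|\nabla U|^2$.

B1 also allows corners. Let $g$ be Lipschitz, homogeneous of degree one and positive off the origin. Let $U=\psi(g)$, where $\psi'>0$ and $(1/\psi')'\to0$ at infinity. Then B1 holds with $v(x)=x/[g\psi'(g)]$.

Put $a=|v|$ and $\varepsilon_0=1/(12d\kappa)$. Increase $u_0$ so that $\varepsilon(u_0)\le\varepsilon_0$, and set $u_1=u_0+2\kappa+1$.

Let $\Phi_t$ be the flow of $v$. By Grönwall's inequality, on trajectories in $\{U>u\}$ it is locally bi-Lipschitz with constant $e^{\varepsilon(u)|t|}$. It therefore preserves null sets. So $U$ increases at unit speed along almost every trajectory, and by continuity along all of them. Compactness of the sublevel sets shows that $\Phi_tx$ exists for all $t>u_0-U(x)$. If $U(x)$ and $U(x)+t$ exceed $u\ge u_0$, then

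$$U(\Phi_tx)=U(x)+t,\qquad\Big|\log\frac{a(\Phi_tx)}{a(x)}\Big|\le\varepsilon(u)|t|,\qquad|\log\operatorname{Jac}\Phi_t(x)|\le d\varepsilon(u)|t|,\tag{2}$$

the last bound holding almost everywhere. In particular, $\log a(x)=o(U(x))$ as $U(x)\to\infty$.

Next suppose that $u\ge u_0$, $U(x)>u+2\kappa T$ and $T\varepsilon(u)\le1/2$. Then $S(x;Ta(x))\subset\{u<U<\infty\}$, and almost everywhere on this ball

$$|v-v(x)|\le T\varepsilon(u)a(x),\qquad|\nabla U|\le\frac{2\kappa}{a(x)},\qquad|\langle v(x),\nabla U\rangle-1|\le2\kappa T\varepsilon(u).\tag{3}$$

Indeed, these bounds hold on any smaller concentric ball contained in $\{u<U<\infty\}$. They confine that ball to the compact set $\{|U-U(x)|\le2\kappa T\}$, so it can be enlarged.

If $U(x)\ge u_1$, then (3) applies with $T=1$. For $\rho\le a(x)$ it gives $U<U(x)$ on the ball of radius $\rho/(9\kappa)$ about $x-\rho v(x)/(2a(x))$. Hence

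$$|S(x;\rho)\cap\{U<U(x)\}|\ge c\rho^d,\qquad\rho\le a(x).\tag{4}$$

**4. Main results.** Let $\Lambda(t)=\exp(-e^{-t})$, and let $r_n$ solve $\tau_n(r_n)=1$.

THEOREM 2. *Assume B1. Then $P(L_n=M_n)\to1$, $M_n/r_n\xrightarrow{p}1$ and*

$$\sup_{r>0}\big|P(M_n\le r)-e^{-\tau_n(r)}\big|\to0.$$

*In particular, $-\log\tau_n(M_n)\xrightarrow{d}\Lambda$.*

The requirement $\varepsilon(u)\to0$ cannot be replaced by $\varepsilon(u)\le\delta$, however small $\delta$ is. For $f\propto(1+|x|^2)^{-\gamma}$ we have $\varepsilon(u)\to1/(2\gamma)$. Let $R=n^{1/(2\gamma-d)}$. With probability bounded away from zero, exactly two points lie outside $S(0;R)$, both in $S(10Re_1;R)$. For $k=1$ this gives $L_n\le2R<M_n$.

For linear normalization we need a rate. Define

$$\Sigma(u)=\{u\le U<u+1\},\qquad V(u)=|\Sigma(u)|,\qquad H(u)=\int_{\Sigma(u)}a(x)^{-d}\,dx.$$

ASSUMPTION B2($p$). There are $u_n$ and $\ell_n\to\infty$, with $\ell_n=o(u_n)$ and $u_n\to\infty$, such that

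$$\log H(u_n)\le\ell_n,\qquad|\log(ne^{-u_n}V(u_n))|\le\ell_n,\qquad\ell_n^p\,\varepsilon(u_n/2)\to0.$$

Say that $U$ has *polynomial bounds* if $|x|$, $a(x)$ and $1/a(x)$ are at most $U(x)^C$ when $U(x)$ is large. One may then take $u_n=\log n+O(1)$ and $\ell_n=C\log_2n$, so B2($p$) holds as soon as $\varepsilon(u)=o((\log u)^{-p})$.

In what follows, $N_n$ is independent of the $X_i$ and $\log(N_n/n)$ is bounded in probability. By Theorem 2, all statements about $M_{N_n}$ hold for $L_{N_n}$ as well.

Let $\mathcal G$ be the class of nondegenerate distribution functions $G$ such that $-\log G$ is completely monotone on the interior of $\{G>0\}$. By Bernstein's theorem [Feller (1971), Section XIII.4], this means that on that interval

$$G(t)=\exp\Big\{-\int_{(0,\infty)}e^{-st}\,\nu(ds)\Big\}$$

for some measure $\nu$.

THEOREM 3. *Consider the smooth case.*

(a) *Assume B1 and B2(1). If $(M_{N_n}-b_n)/\sigma_n$, with $\sigma_n>0$, has a nondegenerate limit law $G$ along some subsequence, then $G\in\mathcal G$.*

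(b) *For every $G\in\mathcal G$ there is a $C^\infty$ function $U$, with polynomial bounds and satisfying B1 and B2(2), such that*

$$M_{N_n}-\sqrt{\log_2n}\xrightarrow{d}G.$$

(c) *There is a $C^\infty$ function $U$, with polynomial bounds and satisfying B1 with $\varepsilon(u)=O(1/\log u)$, for which the conclusion of* (a) *fails.*

With the rate used in HR, the distribution can be read off a single level surface. Let $\mathcal H$ denote surface area, and put

$$\chi_r(x)=\frac{F(S(x;r))}{f(x)},\qquad\Theta_n(r)=\int_{\Sigma(u_n)}\frac{dx}{\chi_r(x)},$$

$$\xi=|\nabla U|,\qquad\psi_r(s)=\Big(\frac s{2\pi r}\Big)^{(d-1)/2}e^{-rs},\qquad\Psi_n(r)=\int_{U=u_n}\psi_r(\xi)\,d\mathcal H.$$

THEOREM 4. *Assume B1 and B2(2).*

(a) $\sup_{r>0}|P(M_{N_n}\le r)-e^{-k\Theta_n(r)}|\to0$.

(b) *In the smooth case the same holds with $\Psi_n$ in place of $\Theta_n$.*

(c) *In the smooth case let $b_n$ solve $k\Psi_n(b_n)=1$, and let $\sigma_n>0$. Then $(M_{N_n}-b_n')/\sigma_n\xrightarrow{d}\Lambda$ for some $b_n'$ if and only if*

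$$k\int_{U=u_n}e^{t|\sigma_n\xi-1|}\,\psi_{b_n}(\xi)\,d\mathcal H\to1\qquad\text{for every }t>0.\tag{5}$$

*One may then take $b_n'=b_n$.*

In the setting of HR, conditions A2 and A3 give polynomial bounds, and A4 then gives B1 and B2(2). Their A5(a) says precisely that $\Psi_n\to\tau$ at the radius defined in their equation (26). So Theorem 4(b) contains their Theorems 4 and 5, and shows that A1, A5(b) and A6 are unnecessary.

**5. Homogeneous exponents.** Let $U=g^\alpha+c_0$, where $\alpha>0$ and $g$ is Lipschitz, homogeneous of degree one and positive off the origin. Put

$$K=\{g\le1\},\qquad\sigma_n=\alpha^{-1}(\log n)^{1/\alpha-1},\qquad R=\alpha\log n.$$

If $K$ is convex, let $h_K$ be its support function. Its area measures $\mathcal S_0,\ldots,\mathcal S_{d-1}$ are nonzero finite measures on the unit sphere with the following property [Schneider (2014), Section 4.2]. For $s,\rho>0$, the part of the boundary of $sK+S(0;\rho)$ with outer normal in $\omega$ has area

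$$\sum_{j=0}^{d-1}\binom{d-1}js^j\rho^{d-1-j}\mathcal S_j(\omega).\tag{6}$$

For a polytope, the support of $\mathcal S_j$ consists of the outer unit normals at the $j$-dimensional faces. Define

$$h_j=\max_{\operatorname{supp}\mathcal S_j}h_K,\qquad\beta=\max_j\,jh_j,\qquad J=\{j:jh_j=\beta\}.$$

THEOREM 5. (a) *If $g$ is $C^1$ off the origin and $h=\max_K|x|$, then $(M_{N_n}/\sigma_n-\rho_n)/h\xrightarrow{d}\Lambda$ for some $\rho_n\sim(d-1)h\log_2n$.*

(b) *If $K$ is convex, there are $\rho_n\sim\beta\log_2n$ and weights $w_{n,j}\ge0$ with $\sum_{j\in J}w_{n,j}=1$ such that, for every $t$,*

$$P(M_{N_n}/\sigma_n-\rho_n\le t)-\exp\Big\{-\sum_{j\in J}w_{n,j}e^{-t/h_j}\Big\}\to0.$$

*The limit is thus Gumbel when $J$ has one element, and in particular when $d=2$.*

(c) *Let $K$ be a polytope. For $j\in J$, let $\mathcal A_j$ be the total $j$-volume of those $j$-faces that have an outer unit normal $\nu$ with $h_K(\nu)=h_j$. Then*

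$$P\Big(\frac{M_{N_n}}{\beta\sigma_n}-\log R+\tfrac12\log_2R\le t\Big)\to\exp\Big\{-k\sum_{j\in J}\mathcal A_j\Big(\frac j{2\pi\beta^2}\Big)^{j/2}e^{-jt}\Big\}.$$

PROOF. The field $v=x/(\alpha g^\alpha)$ gives polynomial bounds and $\varepsilon(u)=O(1/u)$. So Theorem 4(a) applies with $u_n=\log n+c_0$. Substitute $x=\sigma_ny$. The shell becomes $\Sigma=\{R\le g<R+1+o(1)\}$, and near it

$$U-u_n=g(y)-R+O\big((g(y)-R)^2/R\big).$$

Hence, uniformly for $1\le\rho=O(\log R)$,

$$\Theta_n(\sigma_n\rho)\sim\tilde\Theta(\rho):=\int_\Sigma\frac{dy}{Z_\rho(y)},\qquad Z_\rho(y)=\int_{S(y;\rho)}e^{g(y)-g(z)}\,dz.$$

Define $\rho_n$ by $k\tilde\Theta(\rho_n)=1$.

(a) On $S(y;\rho)$ we have $\nabla g=\nabla g(y)+o(1)$. By Lemma 8 below,

$$\partial_\rho\log Z_\rho(y)=|\nabla g(y)|+o(1)+O(1/\rho),\tag{7}$$

so $Z_\rho(y)=R^{o(1)}e^{\rho|\nabla g(y)|}$. Euler's identity gives $|\nabla g|\ge1/h$, with equality at a farthest point of $K$. For $\eta>0$, the open cone $\{|\nabla g|<1/h+\eta\}$ meets $\Sigma$ in volume of order $R^{d-1}$. Thus $\rho_n\sim(d-1)h\log R$, and the complement of the cone contributes $o(1)$ to $\tilde\Theta(\rho_n+t)$. Since $\eta$ is arbitrary, (7) gives $k\tilde\Theta(\rho_n+t)\to e^{-t/h}$.

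(b) Let $m_\rho(y)=\min_{S(y;\rho)}g$ and $D_\rho=g-m_\rho$. Since $g$ is Lipschitz,

$$ce^{D_\rho}\le Z_\rho\le C\rho^de^{D_\rho}.\tag{8}$$

We also use the inequality $g(z)\ge\langle z,\nu\rangle/h_K(\nu)$, valid for all $z$ and all unit vectors $\nu$.

For a lower bound on $\tilde\Theta$, fix $j$ and a small $\eta>0$, and let $\omega=\{h_K>h_j-\eta\}$. Consider the points $z+t\nu$, where $\nu\in\omega$ is an outer normal to $RK$ at $z$ and $0<t<c$. They lie in $\Sigma$, and by (6) they fill a volume at least $c_\eta R^j$. At these points $D_\rho\le2+\rho/(h_j-\eta)$. Hence

$$\tilde\Theta(\rho)\ge c_\eta\rho^{-d}R^je^{-\rho/(h_j-\eta)}.\tag{9}$$

For an upper bound, note that $\{m_\rho\le s\}=sK+S(0;\rho)$. Let $\nu=\nu_\rho(y)$ be the outer normal at $y$ to this set for $s=m_\rho(y)$. Then

$$m_{\rho'}(y')\ge(\langle y',\nu\rangle-\rho')/h_K(\nu)$$

for all $y'$ and $\rho'\ge0$, with equality at $(y,\rho)$. It follows that $\nabla m_\rho=\nu/h_K(\nu)$ almost everywhere, and that

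$$D_\rho(y)-D_{\rho'}(y)\ge(\rho-\rho')/h_K(\nu),\qquad0\le\rho'\le\rho.\tag{10}$$

On $\Sigma$, $m_\rho$ ranges over an interval of length $O(\rho)$. The coarea formula and (6) therefore give, for $\phi\ge0$,

$$\int_\Sigma\phi(\nu_\rho(y))\,dy\le C\rho^d\sum_jR^j\int\phi\,d\mathcal S_j.\tag{11}$$

By (8), (10) with $\rho'=0$, and (11), $\tilde\Theta(\rho)\le C\rho^d\sum_jR^je^{-\rho/h_j}$. Together with (9), this shows that $\rho_n\sim\beta\log R$.

Now put $\rho^+=\rho_n+\rho_n^{1/2}$ and $\nu=\nu_{\rho^+}(y)$. For $j\in J$, let $\Sigma_j$ be the set of $y\in\Sigma$ with

$$\frac1{h_j}\le\frac1{h_K(\nu)}\le\frac1{h_j}+\eta,\qquad\frac{D_{\rho^+}(y)}{\rho^+}\le\frac1{h_K(\nu)}+\eta.$$

These sets are disjoint for small $\eta$, since $h_j=\beta/j$ on $J$. On the support of $\mathcal S_j$ we have $1/h_K\ge1/h_j\ge j/\beta$, and the last inequality is strict for $j\notin J$. So (8), (10) and (11) show that the rest of $\Sigma$ contributes at most $R^{-c_\eta}$ to $\tilde\Theta(\rho^+)$. For $\rho=\rho_n+O(1)$, (8) gives $Z_{\rho^+}\le R^{o(1)}Z_\rho$. The same set thus contributes $o(1)$ to $\tilde\Theta(\rho)$.

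Marginals of log-concave functions are log-concave [Prékopa (1973)], so $\log Z_\rho(y)$ is concave in $\rho$. For $y\in\Sigma_j$ and $\rho=\rho_n+O(1)$, (8) and (10) now yield

$$\frac1{h_j}-o(1)\le\frac{\log Z_{\rho^+}-\log Z_\rho}{\rho^+-\rho}\le\partial_\rho\log Z_\rho\le\frac{\log Z_\rho-\log Z_1}{\rho-1}\le\frac1{h_j}+2\eta+o(1).$$

Let $\eta\to0$ slowly, and take $w_{n,j}$ proportional to $\int_{\Sigma_j}dy/Z_{\rho_n}$. This proves (b).

(c) Write $g=\max_i\langle p_i,\cdot\rangle$, with one $p_i$ for each facet. For a face $E$, let $P_E$ be the convex hull of the $p_i$ whose facets contain $E$. Let $p_E$ be the point of $P_E$ nearest the origin. Then $h_j=\max_{\dim E=j}1/|p_E|$. Call $E$ *dominant* if $\dim E=\beta|p_E|$; these are the faces counted in the $\mathcal A_j$.

Let $\rho\sim\beta\log R$. For $y\in\Sigma$, consider the facets whose $p_i$ attain the maximum somewhere in $S(y;\rho)$. Write $y/g(y)$ as a convex combination of vertices. The vertices that do not lie on all of these facets have total weight $O(\rho/R)$. So the facets intersect in a nonempty face $E$, and $y$ is within $O(\rho)$ of $RE$. Let $\Sigma_E$ be the set of $y$ that give $E$, and put $j=\dim E$ and $p=p_E$.

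For $y\in\Sigma_E$, $g$ equals the support function of $P_E$ on $S(y;\rho)$. Moving in the direction $-p$ shows that $D_\rho(y)\ge\rho|p|$. Since $|\Sigma_E|\le C\rho^dR^j$, the faces that are not dominant contribute $o(1)$ to $\tilde\Theta(\rho)$.

If $E$ is dominant, then $p$ lies in the relative interior of $P_E$. Otherwise a face $E'$ of higher dimension would have $p_{E'}=p$, contrary to the definition of $\beta$. So $\mathbb R^d$ is the orthogonal sum of the direction space of $E$, the line $\mathbb Rp$ and the direction space of $P_E$. If $w$ is the component of $y$ in the last space, the support function of $P_E$ is $\langle p,y\rangle+\gamma(w)$, where $\gamma$ is homogeneous and $\gamma(w)\asymp|w|$. Integrating first along $p$, we find for fixed $w$ that

$$Z_\rho(y)\sim e^{\gamma(w)}\,|p|^{-1}e^{\rho|p|}\,(2\pi\rho/|p|)^{j/2}\int e^{-\gamma}.$$

For $|w|\le C\rho$ we also have $Z_\rho(y)\ge c\rho^{j/2}e^{\rho|p|+c|w|}$. To see this, restrict the last component of $z$ to the unit ball about $(1-\theta)w$, for a small fixed $\theta$. This gains $\theta\gamma(w)$ in the exponent and loses $O(1+\theta^2|w|^2/\rho)$.

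For fixed $w$, the section of $\Sigma_E$ has volume $(1+o(1))R^j\operatorname{vol}_j(E)/|p|$. It is $O(R^j)$ uniformly in $w$. Dominated convergence gives

$$\tilde\Theta(\rho)=(1+o(1))\sum_{j\in J}\mathcal A_jR^j(2\pi h_j\rho)^{-j/2}e^{-\rho/h_j}+o(1).$$

Substitute $\rho=\beta(\log R-\frac12\log_2R+t)$. □

EXAMPLE 1. Let $F$ be normal, scaled so that its covariance matrix has eigenvalues $1=\lambda_1=\cdots=\lambda_m>\lambda_{m+1}\ge\cdots\ge\lambda_d>0$. Parameterize the level surface by $x_i=(2\lambda_i\log n)^{1/2}\theta_i$, $|\theta|=1$. Then $\xi^2=2\log n\sum\theta_i^2/\lambda_i$. As $\eta\to\infty$, Laplace's method gives

$$\Psi_n\big(\eta/\sqrt{2\log n}\big)\sim C_*(\log n)^{d-1}\eta^{-\gamma}e^{-\eta},$$

where

$$\gamma=d-\frac{m+1}2,\qquad C_*=\frac{2^{d-(m-1)/2}\sqrt\pi}{\Gamma(m/2)}\prod_{i>m}\frac{\lambda_i}{\sqrt{1-\lambda_i}}.$$

By Theorem 4(b),

$$\sqrt{2\log n}\,M_{N_n}-(d-1)\log_2n+\gamma\log\big((d-1)\log_2n\big)-\log(kC_*)\xrightarrow{d}\Lambda.$$

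For $m=d$ and $k=1$ this is the theorem of Penrose (1998). For $d=2$ and correlation $\varrho>0$, it identifies the constant $c_2$, computed numerically in Table 1 of HR, as $4\sqrt\pi(1-\varrho)/\sqrt{\varrho(1+\varrho)}$.

EXAMPLE 2. Independent coordinates with density proportional to $e^{-|x|^\alpha}$ give a Gumbel limit for all $\alpha\ge1$ and all $d\ge2$. For $\alpha>1$ use Theorem 5(a). For $\alpha=1$ we have $h_j=(j+1)^{-1/2}$ and $J=\{d-1\}$.

Unequal scales can change the type. Take $f\propto\exp(-|x_1|-|x_2|-\sqrt6\,|x_3|)$. Then $h_1=1/\sqrt2$, $h_2=1/\sqrt8$, $J=\{1,2\}$, $\mathcal A_1=4\sqrt2$ and $\mathcal A_2=8/\sqrt3$. So for $k=1$,

$$P\big(\sqrt2\,M_n-\log_2n+\tfrac12\log_3n\le t\big)\to\exp\Big\{-4\sqrt{\frac2\pi}\,e^{-t}-\frac{16}{\pi\sqrt3}\,e^{-2t}\Big\}.$$

**6. Densities with prescribed limits.** Both constructions modify a radial exponent in small disjoint patches. They use Theorems 2 and 4, whose proofs do not depend on this section.

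PROOF OF THEOREM 3(b). Let $t_0=\inf\{t:G(t)>0\}$. Discretize the Bernstein measure of $-\log G$, and add the term $e^{-j(t-t_0)}$ if $t_0$ is finite. This gives finite sums $\tau^{(j)}(t)$ of terms $we^{-st}$, with $w,s>0$, such that $\tau^{(j)}(t)\to-\log G(t)$ for all $t\ne t_0$.

Start from a smooth $U_0$ equal to $|x|\log|x|$ for large $|x|$. On the sphere $\{U_0=m\}$, let $R_m$ be the radius and $\xi_m\sim\log m$ the slope. Let $\varphi$ be smooth and even, equal to 1 on $[0,1]$, strictly decreasing on $[1,2]$ and zero beyond.

For each large integer $m$ and each term $we^{-st}$ of $\tau^{(j(m))}$ we make one patch. Here $j(m)\to\infty$ will be chosen to increase slowly. Put

$$Q_m=(\log m)^4,\qquad\vartheta=s/\xi_m,\qquad P=Q_m/\vartheta.$$

Let $\omega_{d-1}$ be the volume of the unit ball of $\mathbb R^{d-1}$, and define $\delta$ by

$$2kQ_m\,\omega_{d-1}\delta^{d-1}\,\psi_{\sqrt{\log m}}(s)=w.\tag{12}$$

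Then $\log\delta\asymp\sqrt{\log m}$. For a unit vector $e$, set

$$U=U_0-(1-\vartheta)(U_0-m)\,b,\qquad b(x)=\varphi\Big(\frac{U_0-m}P\Big)\,\varphi\Big(\frac{R_m}\delta\Big|\frac x{|x|}-e\Big|\Big)$$

on the support of $b$. Outside the patches let $U=U_0$.

Suppose first that only finitely many pairs $(w,s)$ are in use. A patch subtends an angle $m^{-1+o(1)}$, and its range of radii meets those of only $(\log m)^{O(1)}$ others. So the vectors $e$ can be chosen to make the patches disjoint. Since $x\varphi'(x)\le0$, the radial derivative of $U$ in a patch is at least

$$\big(s+(\xi_m-s)(1-b)\big)\big(1+O(P/m)\big),\tag{13}$$

with equality where $b=1$. It is at most $C\xi_m$. The tangential gradient is $O(P/\delta)=o(1)$, and the Hessian is $O(\xi_m^2/P)=O((\log m)^{-3})$. Thus $U$ has polynomial bounds and satisfies B1 and B2(2). Its level surfaces are radial graphs with slope $o(1)$.

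We compute $k\int_{U=u}\psi_r(\xi)\,d\mathcal H$ at $r=\sqrt{\log u}+t$. Outside the patches $\xi\sim\log u$ and the area is $u^{O(1)}$, so this part is negligible.

In a patch, where $b\le1-\vartheta r^{-1/2}$, (13) gives $\xi\ge s+sr^{-1/2}/2$. By (12), these parts contribute at most $(\log u)^Ce^{-c\sqrt r}\to0$ in total.

Where $b>1-\vartheta r^{-1/2}$, both arguments of $\varphi$ are at most $1+o(1)$ in absolute value. The identity

$$U-m=(U_0-m)\big(1-(1-\vartheta)b\big)$$

then forces $|u-m|\le(1+o(1))Q_m$. The area of this part is at most $(1+o(1))\omega_{d-1}\delta^{d-1}$, and $\psi_r(\xi)\le(1+o(1))\psi_r(s)$ on it. Conversely, if $|u-m|\le Q_m$, the level surface contains a spherical cap on which $b=1$, and this cap attains both bounds asymptotically. By (12), each such patch contributes $(1+o(1))we^{-st}/(2Q_m)$. Hence, with $Q_u=(\log u)^4$,

$$k\int_{U=u}\psi_r(\xi)\,d\mathcal H=\frac1{2Q_u}\sum_{|m-u|\le Q_u}\tau^{(j(m))}(t)+o(1).\tag{14}$$

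For each $j$, all these estimates are uniform over the terms of $\tau^{(1)},\ldots,\tau^{(j+1)}$ and over $|t|\le j$. So we may let $j(m)\to\infty$ slowly enough that disjointness, the polynomial bounds, the bound $\varepsilon(u)\le(\log u)^{-5/2}$ and (14) all persist. Then (14) tends to $-\log G(t)$ for $t\ne t_0$. Add a normalizing constant $c_0$ to $U$, and apply Theorem 4(b) with $u_n=\log n+c_0$. □

PROOF OF THEOREM 3(c). Write $z=(z_1,z')$, and let $\Omega=\{\omega:|\omega|=1,\ \omega_1\le-1/2\}$. Choose a smooth, compactly supported $\phi$ on $\mathbb R^{d-1}$ whose graph lies below $S(e_1;1)$ and touches it exactly on $e_1+\Omega$. Choose a smooth $W$ with $\partial_1W>0$, equal to $z_1$ outside a compact set, such that:

- $W=0$ on the graph of $\phi$, and $|\nabla W|=1$ on $e_1+\Omega$;
- $W(\phi(z')+1,z')\ge1/2$, with equality exactly at $z'=0$.

This is possible because, on each line parallel to $e_1$, it only prescribes two values and one slope of an increasing function. It follows that $\nabla W(e_1)=pe_1$ for some $p>0$, and that

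$$W\ge0\text{ on }S(z;1)\text{ and }z\ne e_1\quad\Longrightarrow\quad W(z)>1/2.\tag{15}$$

Start from $|x|$, smoothed near the origin, and let $R$ run through a rapidly increasing sequence. Put $P=\frac32(d-1)\log R$. On the sphere of radius $R$ choose

$$N=\lfloor P^{d-1}e^{P/2}\rfloor=R^{3(d-1)/4+o(1)}$$

points $x_i$ at mutual distances much larger than $P$. Near $x_i$ use coordinates $x=x_i+Pz$, with $e_1$ pointing outward, and add $P(W(z)-z_1)$ to the exponent. Finally add a normalizing constant $c_0$. For large $|x|$, $|\nabla U|$ is bounded above and below, and $\varepsilon(u)=O(1/\log u)$. For bounded $z$ we have $U=R+c_0+PW(z)+o(1)$.

Take $n\sim e^{R+c_0}P^{1-d}$ and $r=P+t$. We evaluate $\tau_n(r)$. The bounds (17) below use no rate, and show that points with $\big||x|-R\big|>C\log R$ contribute $o(1)$. Among the other points, those whose ball meets no patch have $\chi_r\ge ce^P$. By (1) they contribute at most $R^{d-1+o(1)}e^{-P}\to0$.

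For the remaining points $z$ is bounded, and $Nnf(x)\sim e^{-P(W(z)-1/2)}$. Fix $\delta>0$. By (15) and compactness, if $|z-e_1|\ge\delta$, then either $W(z)\ge1/2+c$ or $\min_{S(z;1)}W\le-c$. In the second case $nF(S(x;r))\ge e^{cP/2}$. Both cases contribute $o(1)$.

Now let $z=e_1+y/P$ with $|y|\le\delta P$. We have $\nabla W(e_1+\omega)=-\omega$ for $\omega\in\Omega$, and $W\ge c(1-|z-e_1|)$ on $S(e_1;1)$. Polar coordinates about $x$ therefore give, for fixed $y$,

$$Nnf(x)\to e^{-py_1},\qquad nF(S(x;r))\to e^t\int_\Omega e^{\langle y,\omega\rangle}\,d\omega.$$

Put $h(y)=\max_{\omega\in\Omega}\langle y,\omega\rangle$. Given $\eta>0$, Taylor's formula shows that for small $\delta$

$$Nnf(x)\le2e^{-py_1+\eta|y|},\qquad nF(S(x;r))\ge c_{\eta,t}\,e^{h(y)-\eta|y|}.$$

If $p<\lambda<2p$, then $-(p/\lambda)e_1$ is interior to the convex hull of $\Omega$, so $\lambda h(y)+py_1\ge c|y|$. Since $q(m)\le C_\lambda m^{-\lambda}$, dominated convergence applies, and

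$$\tau_n(P+t)\to\tau(t):=\int e^{-py_1}\,q\Big(e^t\int_\Omega e^{\langle y,\omega\rangle}d\omega\Big)\,dy.$$

The function $\tau$ is continuous and decreases from $\infty$ to 0. By Theorem 2, $M_n-P$ has the limit law $e^{-\tau}$ along this subsequence.

The same bound on $q$ gives $\tau(t)\le C_\lambda e^{-\lambda t}$ for all real $t$ and all $\lambda\in(p,2p)$. Using two values of $\lambda$, we get $\tau(t)\tau(-t)\to0$ as $t\to\infty$. A Laplace transform satisfies $\tau(t)\tau(-t)\ge\tau(0)^2$, so $e^{-\tau}\notin\mathcal G$. □

**7. Technical lemmas.** Assumption B1 is in force. Lemma 6 supplies condition (c) of Theorem 1. Lemma 7 shows that the critical radius is much larger than the local scale $a$. Lemmas 8 and 9 serve to evaluate $\tau_n$.

LEMMA 6. *Suppose that $f(x)>0$ and that $S_x=S(x;r)$ does not meet $\{U\le u_1\}$. Then $F(S_x)\ge cf(x)r^d$, and*

$$F(S_x\triangle S_y)\ge c\,\frac r{a(x)}\,f(x)|x-y|r^{d-1},\qquad|x-y|\le4r.$$

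PROOF. The backward trajectory from $x$ reaches $\{U\le u_1\}$. It therefore meets the boundary of $S_x$ at a point $z=\Phi_{-t}x$, with $t>0$ and $U(z)>u_1$. Its length up to $z$ is at least $r$, so by (2),

$$r\le te^{\varepsilon_0t}\,(a(x)\wedge a(z))\le\varepsilon_0^{-1}e^{2\varepsilon_0t}\,(a(x)\wedge a(z)).$$

Put $\rho=\varepsilon_0e^{-2\varepsilon_0t}$. Then $\rho r\le a(z)$, and (3) gives $f\ge e^{t-2\kappa}f(x)$ on $S(z;\rho r)$. The first assertion follows, since $e^t\rho^d\ge c$.

Also $e^t\rho^{3d-3}\ge ce^{t/2}\ge cr/a(x)$. So for the second assertion it suffices to show that

$$|S(z;\rho r)\cap(S_x\triangle S_y)|\ge c\rho^{3d-3}|x-y|r^{d-1}.$$

We may take $r=1$, $x=0$ and $y=se$, with $|e|=1$ and $0<s\le4$. The unit vectors $w$ within $\rho/2$ of $z$ form a cap of area at least $c\rho^{d-1}$. For a unit vector $w$,

$$|w-y|^2-1=s(s-2\langle w,e\rangle).$$

The unit vectors with $|s-2\langle w,e\rangle|\le\eta$ have area at most $C\sqrt\eta$. Take $\eta=c'\rho^{2d-2}$ with $c'$ small. On at least half of the cap we then have $\big||w-y|-1\big|\ge s\eta/6$.

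From each such $w$ draw the open radial segment of length $s\eta/6$, inward if $w\notin S_y$ and outward if $w\in S_y$. These segments lie in $S(z;\rho)\cap(S_x\triangle S_y)$, and they fill a volume at least $c\rho^{d-1}s\eta$. □

LEMMA 7. *Suppose that $U(x_n)\to\infty$, that $r=r(n)=O(a(x_n))$, and that $nf(x_n)r^d$ is bounded away from 0 and $\infty$. Then $\tau_n(r)\to\infty$. The same holds along subsequences. In particular, $\tau_n(n^{-1/(2d)})\to\infty$.*

PROOF. Fix $m\ge1$ and write $a=a(x_n)$. For large $n$, (3) applies at $x_n$ with any fixed $T$. Let $w\perp v(x_n)$ and $|w|\le ma$. The function $t\mapsto U(x_n+w+tv(x_n))$ is within $2\kappa m$ of $U(x_n)$ at $t=0$. For $|t|\le5\kappa m$ it increases at a rate between $1/2$ and $3/2$. Hence the points $z\in S(x_n;6\kappa ma)$ with $|U(z)-U(x_n)|\le1$ have volume at least $cm^{d-1}a^d$.

At these points $nF(S(z;r))\le C$ by (3), with $C$ independent of $m$. So $\liminf\tau_n(r)\ge cm^{d-1}$, and $m$ is arbitrary. For the last assertion take $U(x_n)=\frac12\log n$, and recall that $a(x_n)=n^{o(1)}$. □

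LEMMA 8. *If $\phi$ is Lipschitz, $p\ne0$ and $|\nabla\phi-p|\le\eta|p|$ on $S(x;r)$, then*

$$(1-\eta)|p|\le\partial_r\log\int_{S(x;r)}e^{-\phi}\le(1+\eta)|p|+d/r.$$

PROOF. The derivative of the integral is the integral of $e^{-\phi}$ over the sphere. Apply the divergence theorem to $-e^{-\phi}p/|p|$ for the lower bound, and to $e^{-\phi(z)}(z-x)/r$ for the upper bound. □

LEMMA 9. *Assume B2(1). Write $\ell=\ell_n$, $\varepsilon=\varepsilon(u_n/2)$, $\Sigma=\Sigma(u_n)$ and*

$$\Sigma'=\{x\in\Sigma:r_n\le8\ell a(x)\}.$$

*Then $r_n/\sup_\Sigma a\to\infty$. For a large constant $b$, the following hold uniformly in $r\in[r_n/2,2r_n]$ and $|t|\le b\ell$.*

(a) *For $x\in\Sigma\setminus\Sigma'$, $\chi_r(\Phi_tx)\ge ce^{2\ell}a(x)^d$.*

(b) *For $x\in\Sigma'$, $\partial_t\log F(S(\Phi_tx;r))=-1+O(\varepsilon\ell)$. The equation $nF(S(\Phi_tx;r))=1$ has a solution $t=t(x,r)$ with $|t(x,r)|\le b\ell/2$.*

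(c) *If $m/n$ stays bounded away from 0 and $\infty$, then*

$$\tau_m(r)=(1+o(1))\,k\int_{\Sigma'}nf(x)e^{-t(x,r)}\,dx+o(1).$$

PROOF. Let $a_*=\sup_\Sigma a$. By (2) and (3), $\Sigma$ contains a ball of radius $ca_*$. Thus $ca_*^d\le V(u_n)\le a_*^dH(u_n)$, and for large $n$

$$|\log(ne^{-u_n}a_*^d)|\le3\ell.\tag{16}$$

Over times $O(\ell)$, the flow from $\Sigma$ changes $a$ and volumes by factors $1+o(1)$. By (16), it leads to a point $x_n$ with $nf(x_n)a_*^d=1$ and $a(x_n)\asymp a_*$. Lemma 7 gives $\tau_n(Ta_*)\to\infty$ for each $T$, so $r_n/a_*\to\infty$. It also gives $r_n\ge n^{-1/(2d)}$ for large $n$.

(a) Here $r\ge4\ell a(x)$. The point $z=\Phi_{t-2\ell}x$ is within $(2+o(1))\ell a(x)$ of $\Phi_tx$. So $S(\Phi_tx;r)$ contains $S(z;a(z))$, on which $f\ge ce^{2\ell}f(\Phi_tx)$.

(b) The derivative is the $F$-average of $-\langle v(\Phi_tx),\nabla U\rangle$ over the ball. Apply (3) at $\Phi_tx$ with $T=17\ell$. By (3) and (16) we also have $|\log nF(S(x;r))|\le C_1\ell$, with $C_1$ independent of $b$. The solution therefore exists if $b\ge4C_1$.

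(c) By Fubini's theorem, $\tau_m(r)=\int_{\mathbb R}\tau_m(r;t)\,dt$, where $\tau_m(r;t)$ is the contribution of the shell $\Sigma(u_n+t)$. Points whose ball meets $\{U\le u_1\}$ have $F(S(x;r))\ge cn^{-1/2}$, and contribute $o(1)$ in all. For the other points, (2), (16) and Lemma 6 bound the contribution to $\tau_m(r;t)$ by

$$Ce^{\ell-t/2}\quad(t>0),\qquad Ce^{\ell+2|t|}\,q\big(ce^{|t|-3\ell}\big)\quad(t<0).\tag{17}$$

If $b\ge6$, the range $|t|>b\ell$ thus contributes $o(1)$.

In the remaining range we change variables by $\Phi_t$. This gives $(1+o(1))\int_\Sigma I(x)\,dx$, where

$$I(x)=\int_{-b\ell}^{b\ell}mf(x)e^{-t}\,q\big(mF(S(\Phi_tx;r))\big)\,dt.$$

Off $\Sigma'$, (a) and (1) give $I(x)\le Ce^{-2\ell}a(x)^{-d}$, whose integral is at most $Ce^{-\ell}$. On $\Sigma'$, put $\theta=m/n$ and $t=t(x,r)+s$. By (b),

$$I(x)=nf(x)e^{-t(x,r)}\int\theta e^{-s}\,q\big(\theta e^{-s(1+o(1))}\big)\,ds,$$

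over an interval that contains $[-b\ell/2,b\ell/2]$. By dominated convergence and (1), the last integral tends to $k$, uniformly. □

**8. Proofs of Theorems 2, 3(a) and 4.**

PROOF OF THEOREM 2. Fix $\tau>0$ and let $r=r(n)$ solve $\tau_n(r)=\tau$. We check the conditions of Theorem 1. Lemma 7 gives $nr^d\ge n^{1/2}$ for large $n$. Let $Q$ be a compact connected subset of $\{U<\infty\}$ that contains $\{U\le u_1+1\}$. For $T\ge1$ put

$$A_{n,T}=\{x:f(x)>0,\ S_x\cap\{U\le u_1\}=\varnothing,\ a(x)\le r/T\}.$$

By Lemma 6, the inequality in condition (c) holds on this set with constant $cT$. We prove (b) for each fixed $T$. Letting $T\to\infty$ slowly then gives both conditions.

Let $x\notin Q\cup A_{n,T}$, with $f(x)>0$. If $S_x$ meets $\{U\le u_1\}$ at $z$, then $S_x^-$ contains the part of $S_x$ within a fixed distance of $z$. So $\mu(S_x^-)\ge cn^{1/2}$, and these points contribute $o(1)$ to the integral in (b).

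Otherwise $a(x)>r/T$. Put $\lambda(x)=nf(x)r^d$. By (4), $\mu(S_x^-)\ge c_T\lambda(x)$. Points with $U(x)\le\frac14\log n$ have $\lambda\ge n^{1/4}$ and are again negligible. Let $Y$ be the set of remaining points. We must show that

$$\int_Yq(c_T\lambda)\,d\mu\to0.\tag{18}$$

By Lemma 7, for each $B>1$ the set $Y$ eventually has no point with $1/B\le\lambda\le B$. Fix $t\in\mathbb R$. By (2) and (3), for large $n$ and all $x\in Y$, the Jacobian of $\Phi_t$ is at least $1/2$, and

$$\mu(S(\Phi_tx;r))\le C_Te^{-t}\lambda(x),$$

where $C_T$ does not depend on $t$. Restricting the integral $\tau_n(r)$ to $\Phi_tY$ gives

$$\int_Yq(C_Te^{-t}\lambda)\,d\mu\le2e^t\tau.\tag{19}$$

On $Y\cap\{\lambda\le1\}$, $\lambda$ tends to zero uniformly. So (19) gives $\limsup\mu(Y\cap\{\lambda\le1\})\le2e^t\tau$, and we may let $t\to-\infty$. On the rest of $Y$, eventually $\lambda>B$. Choose $t$ with $C_Te^{-t}=c_T/2$. By (1) and (19), this part of (18) is at most $2e^t\tau\,q(c_TB/2)$, and we may let $B\to\infty$. This proves (18), and hence (b).

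It follows that $A_{n,T}$ carries $\tau-o(1)$ of the integral $\tau_n(r)$. Fix $t>0$ and $\eta\in(0,1)$, and take $T\ge te^t/\eta$. For $x\in A_{n,T}$, the backward trajectory up to time $t$ has length at most $\eta r$, by (2). It thus stays in $S_x$, and

$$S(\Phi_{-t}x;(1-\eta)r)\subset S_x.$$

A change of variables gives $\tau_n((1-\eta)r)\ge e^{t/2}(\tau-o(1))$. Since $t$ is arbitrary, $\tau_n((1-\eta)r)\to\infty$. This holds for every $\tau$, so the radii belonging to any two values of $\tau$ have ratio tending to 1. Therefore

$$\tau_n((1-\eta)r)\to\infty,\qquad\tau_n((1+\eta)r)\to0.\tag{20}$$

This completes condition (a).

Theorem 1 now gives $P(L_n\le r)\to e^{-\tau}$ and $\limsup P(M_n\ne L_n)\le e^{-\tau}$, for every $\tau>0$. Hence $P(L_n=M_n)\to1$. Uniformity in $r$ follows from monotonicity, using a finite grid of values of $\tau$. Finally, (20) gives $M_n/r_n\xrightarrow{p}1$. □

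For the remaining proofs, note that by (20) and monotonicity it suffices to approximate $\tau_n$ on $[r_n/2,2r_n]$. The leading term in Lemma 9(c) does not depend on $m$. Conditioning on $N_n$ and using Theorem 2, we obtain under B2(1) that

$$\sup_{r>0}\big|P(M_{N_n}\le r)-e^{-\tau_n(r)}\big|\to0.\tag{21}$$

In particular, $M_{N_n}/r_n\xrightarrow{p}1$. So any scale $\sigma_n$ that gives a nondegenerate limit is $o(r_n)$.

PROOF OF THEOREM 3(a). In the smooth case $a=1/\xi$. For $x\in\Sigma'$ and $|t|\le b\ell$, (2) and (3) show that $\nabla U$ is constant on $S(\Phi_tx;r)$ up to a relative error $O(\varepsilon\ell)$. Its norm there is $(1+o(1))\xi(x)$. Since $r\xi(x)\to\infty$, Lemma 8 gives

$$\partial_r\log F(S(\Phi_tx;r))=(1+o(1))\xi(x).$$

With Lemma 9(b), this yields, uniformly,

$$t(x,r)-t(x,r_n)=(1+o(1))\,\xi(x)(r-r_n).$$

Let $\pi_n$ be the law of $\xi$ under the probability density on $\Sigma'$ proportional to $f(x)e^{-t(x,r_n)}$. Put $\hat\pi_n(s)=\int e^{-s\xi}\,\pi_n(d\xi)$. By Lemma 9(c), uniformly for $|s|\le r_n/2$,

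$$\tau_n(r_n+s)=(1+o(1))\,\hat\pi_n\big((1+o(1))s\big)+o(1).\tag{22}$$

Since $P(M_{N_n}\le r_n)\to e^{-1}$, the numbers $(r_n-b_n)/\sigma_n$ are bounded along the subsequence. After passing to a further subsequence and translating $G$, we may take $b_n=r_n$. By (21), (22) and monotonicity, $\hat\pi_n(\sigma_nt)\to-\log G(t)$ at all continuity points of $G$. By convexity, this holds throughout the interior of $\{G>0\}$. A finite pointwise limit of Laplace transforms on an open half-line is a Laplace transform [Feller (1971), Section XIII.1]. Hence $G\in\mathcal G$. □

PROOF OF THEOREM 4. (a) Now $\varepsilon\ell^2\to0$. By Lemma 9(b), $nF(S(x;r))\sim e^{t(x,r)}$ uniformly on $\Sigma'$. So the integrand in Lemma 9(c) is asymptotic to $1/\chi_r(x)$. By Lemma 9(a), $\Sigma\setminus\Sigma'$ contributes $O(e^{-\ell})$ to $\Theta_n(r)$. Thus

$$\tau_n(r)=(1+o(1))\,k\Theta_n(r)+o(1)$$

uniformly on $[r_n/2,2r_n]$, and (a) follows from (21).

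(b) For $x\in\Sigma'$, (3) shows that $U$ differs from its linearization at $x$ by $O(\varepsilon\ell^2)$ on $S(x;r)$. Since $r\xi(x)\to\infty$, Laplace's method gives

$$\chi_r(x)\sim\int_{S(0;r)}e^{-\xi z_1}\,dz\sim\frac1{\xi\,\psi_r(\xi)},\qquad\xi=\xi(x).$$

On $\Sigma\setminus\Sigma'$ we have $\xi\psi_r(\xi)\le\xi^de^{-4\ell}$, whose integral tends to zero. The coarea formula therefore gives

$$\Theta_n(r)=(1+o(1))\int_0^1\int_{U=u_n+t}\psi_r(\xi)\,d\mathcal H\,dt+o(1).$$

For $0\le t\le1$, $\Phi_t$ maps $\{U=u_n\}$ onto $\{U=u_n+t\}$. It changes areas and $\xi$ by factors $1+O(\varepsilon)$. So on each of these surfaces $\int\xi^{d-1}d\mathcal H\sim H(u_n)$, and the part where $r\xi>3\ell$ contributes $o(1)$. Where $r\xi=O(\ell)$, the flow changes $\psi_r(\xi)$ by a factor $1+o(1)$. Hence $\Theta_n(r)=(1+o(1))\Psi_n(r)+o(1)$, which proves (b).

(c) By (b), $b_n\sim r_n$ and $P(M_{N_n}\le b_n)\to e^{-1}=\Lambda(0)$. So if some centering $b_n'$ gives the limit $\Lambda$, then $b_n'-b_n=o(\sigma_n)$ and $\sigma_n=o(b_n)$.

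Now let $\pi_n$ denote the law of $\xi$ under the probability measure $k\psi_{b_n}(\xi)\,d\mathcal H$ on $\{U=u_n\}$. If (5) holds, then $\sigma_n\xi\to1$ in $\pi_n$-probability. Since $b_n\min_{U=u_n}\xi\to\infty$ by Lemma 9, we again have $\sigma_n=o(b_n)$. In either case,

$$k\Psi_n(b_n+\sigma_nt)=(1+o(1))\int e^{-t\sigma_n\xi}\,\pi_n(d\xi).$$

By (b), the Gumbel limit holds if and only if the last integral tends to $e^{-t}$ for every real $t$. This means that $\sigma_n\xi\to1$ in $\pi_n$-probability with all exponential moments bounded, which is equivalent to (5). □
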